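# Donsker theorems for graphon degree distributions under sharp conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a functional central limit theorem for the empirical degree distribution of a graphon model, from arbitrarily slowly diverging mean degree up to dense graphs. It strengthens the recent theorem of Lunde and Lahiri. In their setting, our regularity condition is necessary and sufficient. Their fourth moment is replaced by a moment of order $p>5/2$, and $5/2$ cannot be lowered. We also find the limits for Chung–Lu graphs with infinite-variance weights.

## 1. Introduction

Let $(\mathcal X,P)$ be a standard probability space and let $\xi_1,\xi_2,\dots$ be i.i.d. with law $P$. Let $w:\mathcal X^2\to[0,\infty)$ be symmetric and integrable, let $\rho=\rho_n\in(0,1]$, and put $\check w=w\wedge\rho^{-1}$. Given $\mathcal G=\sigma(\xi_1,\dots,\xi_n)$, join distinct $i,j\le n$ independently with probability $p_{ij}=\rho\check w(\xi_i,\xi_j)$. Let $D_i$ be the degree of $i$, and set
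$$N=(n-1)\rho,\qquad \hat F_n(t)=\frac1n\sum_i1\{D_i\le Nt\},\qquad X_n=\sqrt n(\hat F_n-E\hat F_n).$$
We call $w_x=w(x,\cdot)$ a *row*, and write $d(x)=Pw_x$, $\check d(x)=P\check w(x,\cdot)$ and $F(t)=P(d\le t)$. Let $P_n$ be the empirical measure of the $\xi_i$, let $\mathbb G_n=\sqrt n(P_n-P)$, and let $W$ be the $P$-Brownian bridge on $L^2(P)$. A compact set $K\subset L^2(P)$ is *pregaussian* if $W$ has a continuous version on $K$.

### 1.1 Previous results

Bickel, Chen and Levina [1] proved a law of large numbers for $\hat F_n$. Delmas, Dhersin and Sciauveau [3] proved finite-dimensional convergence for smooth dense graphons, and left convergence of the process unproved. Daniel and Mukherjee [2] treat smooth test functions in a different sampling model.

The best known results for $X_n$ are due to Lunde and Lahiri [6]. In their setting the row is a function of the degree, $w_x=v_{d(x)}$, and $0<c\le w\in L^{2+\beta}$, with locally uniform bounds on $\|w_x\|_{2+\beta}$. They prove finite-dimensional convergence when $n\rho/\log n\to\infty$ and $n\rho^{2+\beta}\to0$. Their main theorem gives uniform convergence on compact intervals under further assumptions, listed in §1.3. They extend it to half-lines, and leave infinite-variance degrees open.

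### 1.2 New results

Throughout, **$N\to\infty$, and either $\rho_n\to0$ or $\rho_nw\le1$ for all $n$.** Fix $J=[a,b]\subset(0,\infty)$ and a compact interval $I\subset(a,b)$. We use three conditions.

**(A)** There are a compact set $K\subset L^2(P)$ and finite measures $\nu_t$ on $K$, weakly continuous in $t\in J$, such that
$$P\{x:w_x\in U,\ d(x)\in V\}=\int_V\nu_t(U)\,dt\qquad\text{for Borel }U\subset L^2(P),\ V\subset J.$$

**(C)** Clipping is negligible:
$$\sqrt N\sup_sP(d\in J,\ \check d\le s<d)\to0,\tag{C1}$$
$$\sqrt n\,P(\check d\le b,\ d-\check d>\varepsilon)\to0\quad\text{for all }\varepsilon>0.\tag{C2}$$

**(M)** $\int_{\{d\in J\}}\|w_x\|_p^p\,P(dx)<\infty$ for some $p>5/2$.

Under (A), $d$ has the continuous density $f(t)=\nu_t(K)$ on $J$. We may and do take $K$ to be the support of $\int_J\nu_t\,dt$. Define
$$\bar w_t=\int u\,\nu_t(du)=f(t)\,E[w_\xi\mid d(\xi)=t],\qquad X(t)=W\big(1\{d\le t\}-\bar w_t\big).$$

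**Theorem 1.** *Let $w\in L^2$, and assume (A) and (C).*

*(a) For each $t\in(a,b)$, $X_n(t)=\mathbb G_n(1\{d\le t\}-\bar w_t)+o_P(1)$.*

*(b) If (M) holds and $K$ is pregaussian, then $X$ has a continuous version and $X_n\Rightarrow X$ in $\ell^\infty(I)$.*

*(c) Suppose (M) holds and $\nu_t=f(t)\delta_{v_t}$ with $f>0$. Then $X_n$ converges weakly to a tight limit in $\ell^\infty(I)$ for every compact interval $I\subset(a,b)$ if and only if $X$ has a continuous version on $(a,b)$.*

*(d) If $\inf_n\rho_n>0$, then $\sup_I\sqrt n|E\hat F_n-F|\to0$, so one may centre at $F$.*

Parts (b) and (d) give the functional form of the theorem of [3].

**Theorem 2 (half-lines).** *Let $w\in L^2$ and $0<a<t_0$. Assume (A), with a pregaussian $K$, on $[a,b]$ for every $b>a$. Suppose there are $q\ge1$, $p>5/2$ and $b_n\to\infty$ such that:*

- *the functions $w_x/d(x)^q$ with $d(x)\ge a$ lie in a compact pregaussian set $K_q$;*
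- *$t^qf(t)\to0$ as $t\to\infty$, and $\int_{\{d\ge a\}}d(x)^{-2}\|w_x\|_p^p\,P(dx)<\infty$;*
- *$\sqrt nP(d>b_n)\to0$, $\rho b_n^{2q-1}\to0$, and $\sup_{a\le d\le b_n}(d-\check d)\sqrt{N/d}\to0$.*

*Then $X_n\Rightarrow X$ in $\ell^\infty[t_0,\infty)$.*

**Theorem 3 (infinite variance).** *Let $\mathcal X=(0,\infty)$, $w(x,y)=xy$, $E\xi=1$, and $P(\xi>u)\sim c_0u^{-\alpha}$ with $1<\alpha<2$. Suppose $\xi$ has a continuous density $f$ on $J$. Let $\rho\to0$ and $\rho n^{1/\alpha}\to\tau\in[0,\infty]$, and put $\Lambda(du)=c_0\alpha u^{-\alpha-1}du$ on $(0,\infty)$. Then*
$$r_n(\hat F_n-E\hat F_n)\Rightarrow-f\mathcal Z\quad\text{in }\ell^\infty(I),$$
*with $r_n$ and $\mathcal Z$ as follows.*

- *If $\tau<\infty$, then $r_n=n^{1-1/\alpha}$ and $\mathcal Z(t)=\int(tu\wedge\tau^{-1})(\Pi-\Lambda)(du)$, where $\Pi$ is a Poisson process of intensity $\Lambda$. For $\tau=0$ this is $t$ times an $\alpha$-stable variable.*
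- *If $\tau=\infty$, then $r_n=\sqrt n\,\rho^{1-\alpha/2}$, and $\mathcal Z$ is centred Gaussian with covariance $\int(su\wedge1)(tu\wedge1)\Lambda(du)$.*

Under (A), condition (C) holds in each of the following cases, where $p\ge2$ is arbitrary:

- (i) $\rho w\le1$;
- (ii) $w\in L^p$ and $n\rho^p=O(1)$;
- (iii) $w\in L^p$, $\sup_{d(x)\in J}\|w_x\|_p<\infty$, and $n\rho^{2p-2}=O(1)$.

Case (i) is trivial. In the other two, $P(d-\check d)=o(\rho^{p-1})$, and Markov's inequality gives (C2). In case (ii) the probability in (C1) is at most $\inf_{y>0}\{Cy+P(d-\check d)/y\}=o(\rho^{(p-1)/2})$. In case (iii) it is $O(\rho^{p-1})$, because $d-\check d\le C\rho^{p-1}$ on $\{d\in J\}$.

The exponents $5/2$ and $2p-2$ are both optimal.

**Proposition 4.** *(a) There is a kernel, in $L^p$ for all $p<5/2$, that satisfies every hypothesis of Theorem 1(b) except (M) for $\rho=n^{-1/2}$, and for which the conclusion fails.*

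*(b) Let $p>5/2$ and $\rho=n^{-\gamma}$ with $0<\gamma<1/(2p-2)$. There is a kernel in $L^p$, with uniformly bounded rows over $\{d\in J\}$, that satisfies every hypothesis of Theorem 1(b) except (C2), and for which the conclusion fails.*

We do not treat the endpoint $p=5/2$ or bounded $N$.

### 1.3 Comparison with Lunde and Lahiri

| | Uniform CLT of [6] | Theorem 1(b) |
|---|---|---|
| Lower bound on $\rho$ | $\rho=n^{-\gamma}$, $\gamma<1$ | $n\rho\to\infty$ |
| Upper bound on $\rho$ | $n\rho^{2+\beta}\to0$, and a bound depending on the Hölder exponents | $n\rho^{2+2\beta}=O(1)$ suffices for their kernels; dense graphs are covered |
| Density | positive, Hölder of order $>1/4$ | continuous |
| Rows | determined by the degree, $L^2$-Hölder of order $>1/4$, $w\ge c$ | (A) with pregaussian $K$ |
| Local moments | order 4, uniformly | order $>5/2$, on average |

The hypotheses of [6] give (A) with $\nu_t=f(t)\delta_{v_t}$, and (C) by (ii). By Dudley's entropy bound, $K$ is pregaussian as soon as $t\mapsto v_t$ has $L^2$-modulus $O((\log1/\delta)^{-1/2-\varepsilon})$. So Theorem 1 contains their uniform theorem, and their finite-dimensional theorem at interior points of the support. It also covers degree-corrected block models with overlapping degree ranges and continuous degree densities, which [6] excludes.

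Theorem 2 contains their half-line theorem, with $q=3/2$, $p=8/3$ and $b_n$ their cutoff. Their assumptions give $K_q$ polynomial covering numbers. They also give $f(t)\le Ct^{-\gamma_-}$ with $\gamma_->3$, and
$$\|w_x\|_{8/3}^{8/3}\le\|w_x\|_2^{4/3}\|w_x\|_4^{4/3}\le Cd(x)^{(4+2\gamma_-)/3}.$$
Our third hypothesis follows from their condition S3.

The split into edge noise and latent noise is taken from [6]. We then use pathwise estimates in place of their Hoeffding decomposition and fourth-moment bounds. Deriving concentration from Finner's inequality is a known device [5, 7], and contour integration in Poisson approximation is classical. That smoothing can make pregaussianity sufficient for a uniform limit theorem was shown, for ordinary empirical processes, by Radulović and Wegkamp [8].

## 2. Three tools

Call random elements *read-2* if they are functions of a family of independent variables, each of which enters at most two of them. Given $\mathcal G$, the degrees are read-2.

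**Lemma 5.** *Let $T$ be an interval and $Y_i=Y_i^+-Y_i^-$, where $Y_i^\pm:T\to[0,1]$ are random, nondecreasing and right-continuous. Suppose the pairs $(Y_i^+,Y_i^-)$, $i\le n$, are read-2, and $n^{-1}\sum_i\operatorname{Var}Y_i(t)\le v\le1$ on $T$. Then*
$$E\sup_{t\in T}\Big|n^{-1/2}\sum_i(Y_i(t)-EY_i(t))\Big|\le C(v^{1/4}+n^{-1/4}).$$

*Proof.* Finner's inequality [4] states that $E\prod g_i\le\prod(Eg_i^2)^{1/2}$ for nonnegative read-2 variables. Let $U_i$ be read-2 with $|U_i|\le2$ and $n^{-1}\sum\operatorname{Var}U_i\le s^2$, and put $\Sigma=n^{-1/2}\sum(U_i-EU_i)$. Finner's inequality gives $Ee^{y\Sigma}\le e^{2y^2s^2}$ for $|y|\le\sqrt n/8$. Hence the maximum of $m\ge2$ such variables $|\Sigma|$ has mean at most
$$C\big(s\sqrt{\log m}+n^{-1/2}\log m\big).\tag{1}$$

By right-continuity it suffices to bound the supremum over a finite subset of $T$. Put $L(t)=(2n)^{-1}\sum_iE(Y_i^++Y_i^-)(t)$. The level sets of $\lfloor2^kL\rfloor$ form nested partitions with at most $2^k+1$ classes. If a class at level $k$ has endpoints $t'\le t''$, the oscillation of $Y_i$ on it is at most
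$$U_i=(Y_i^++Y_i^-)(t'')-(Y_i^++Y_i^-)(t')\in[0,2],\qquad\text{where } n^{-1}\sum_iEU_i\le2^{1-k}.$$

Chain through the left endpoints from level $k_0=\lceil\log_2\min(1/v,n)\rceil$ to level $k_1=\lceil\log_2n\rceil$. By (1), level $k_0$ costs $C(\sqrt{v(k_0+1)}+(k_0+1)/\sqrt n)$, and the links at level $k$ cost $C(\sqrt{k2^{-k}}+k/\sqrt n)$. The oscillation inside a class at level $k_1$ is at most $n^{-1/2}(|\sum(U_i-EU_i)|+4)$, which costs $C\log n/\sqrt n$. Summing proves the lemma. ∎

With $v=1$, the lemma applies to i.i.d. right-continuous unimodal functions with values in $[0,1]$.

**Lemma 6.** *Let $D$ be a finite sum of independent Bernoulli$(p_j)$ variables, and let $Y$ be Poisson with mean $\theta\ge1$. Suppose*
$$|\Delta|\le s\le\sqrt\theta/8,\qquad\Big|\sum p_j-\theta-\Delta\Big|\le\eta,\qquad\Big(\sum p_j^2\Big)^{1/2}\le s+\eta.$$
*Then for every integer $m\ge0$ we have $\Pr(Y=m)\le C\theta^{-1/2}e^{-|m-\theta|/\sqrt\theta}$ and*
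$$|\Pr(D\le m)-\Pr(Y\le m)+\Delta\Pr(Y=m)|\le\frac{Cs^2}\theta e^{-|m-\theta|/\sqrt\theta}+\frac{C\eta}{\sqrt\theta}.$$

*Proof.* Let $z=e^{y+\mathrm i\omega}$ with $y=\pm\theta^{-1/2}$ and $|\omega|\le\pi$, and put $u=z-1$. If $|\mu'-\theta|\le\sqrt\theta/4$ and $0\le V\le\theta/16$, then
$$\mu'\Re u+\tfrac V2|u|^2=\mu'(e^y-1)+\tfrac V2(e^y-1)^2-(\mu'-V)e^y(1-\cos\omega)\le\theta y+C-c\theta\omega^2.\tag{2}$$
Apply Cauchy's formula to $e^{\theta u}$ on $|z|=e^y$, giving $y$ the sign of $m-\theta$. This proves the first bound. The second is then trivial if $\eta>\sqrt\theta/8$.

Otherwise put $\mu=\sum p_j$ and $V=\sum p_j^2$, so that (2) holds for all $\mu'$ between $\theta$ and $\mu$. Both $|1+p_ju|$ and $|e^{p_ju}|$ are at most $\exp(p_j\Re u+p_j^2|u|^2/2)$, which is at least $e^{-4}$. Also $|1+p_ju-e^{p_ju}|\le Cp_j^2|u|^2$. Telescoping from $\prod(1+p_ju)$ to $e^{\mu u}$, and then using Taylor's formula in $\mu$, gives
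$$\Big|\prod_j(1+p_ju)-e^{\theta u}\big(1+(\mu-\theta)u\big)\Big|\le C(s+\eta)^2|u|^2e^{\theta y-c\theta\omega^2}.$$
The function inside the modulus, divided by $1-z$, is entire. Its $m$th coefficient is $\Pr(D\le m)-\Pr(Y\le m)+(\mu-\theta)\Pr(Y=m)$. Since $|u|\le C(\theta^{-1/2}+|\omega|)$, Cauchy's formula bounds this coefficient by $C(s+\eta)^2\theta^{-1}e^{-|m-\theta|/\sqrt\theta}$. Replacing $\mu-\theta$ by $\Delta$ costs at most $C\eta/\sqrt\theta$, and $\eta^2/\theta\le\eta/\sqrt\theta$. ∎

Put $M=\sqrt n/\log^2n$ and $\mathbb G_n^ig=\frac{\sqrt n}{n-1}\sum_{j\ne i}(g(\xi_j)-Pg)$. Then
$$|\mathbb G_n^ig-\mathbb G_ng|\le4n^{-1/2}\max_j|g(\xi_j)|.\tag{3}$$

**Lemma 7.** *Let $K$ be a compact pregaussian set of nonnegative functions. Let $\psi\ge0$ be a measurable kernel with $\psi(x,\cdot)\in K$ for a.e. $x\in\mathcal Y\subset\mathcal X$, and let $L_n:\mathcal Y\to[0,M]$ be measurable. For those $i$ with $\xi_i\in\mathcal Y$, put $\psi_i=\psi(\xi_i,\cdot)\wedge L_n(\xi_i)$.*

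*(a) Both $\max_i|\mathbb G_n^i\psi_i|$ and $\max_in^{-1}\sum_{j\ne i}\psi_i(\xi_j)^2$ are $O_P(1)$.*

*(b) For each $\varepsilon>0$ there is $\delta>0$ such that, for every finite $K_0\subset K$,*
$$\limsup_n\Pr\big(|\mathbb G_n^i\psi_i-\mathbb G_nu|>\varepsilon\text{ for some }i\text{ and }u\in K_0\text{ with }\|\psi_i-u\|_2\le2\delta\big)\le\varepsilon.$$

*Proof.* **Nets.** The isonormal process $G(u)=W(u)+\zeta Pu$, with $\zeta$ an independent standard normal, is continuous on $K$. So for each $j$ we can cover $K$ by finitely many pieces $T\subset K$ with $E\sup_TG\le2^{-j}$. Talagrand's majorizing measure theorem [9, Chapter 2] gives, for each piece, sets $T^{(k)}\subset T$ with
$$|T^{(k)}|\le2^{2^k},\qquad\sup_{u\in T}\sum_k2^{k/2}\operatorname{dist}(u,T^{(k)})\le CE\sup_TG.$$
List all pieces, for all $j$, in one sequence. Let $T_k$ be the union of the sets $T^{(k)}$ of the first $k$ pieces. Then $\log|T_k|\le C2^k$, and $\sup_{u\in K}\sum_{k\ge k_0}2^{k/2}\operatorname{dist}(u,T_k)\to0$ as $k_0\to\infty$.

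For $u\in K$ we have $\|u\wedge L-u\wedge L'\|_2^2\le|P(u\wedge L)^2-P(u\wedge L')^2|$. Hence $\{u\wedge L:0\le L\le M\}$ has a $2^{-k}$-net of size at most $C4^k$. Let $T_k'$ be the union of these nets over $u\in T_k$, and let $\pi_k$ be the nearest-point map to $T_k'$. Then $\log|T'_k|\le C2^k$. Since truncation is a contraction, there are $\beta_k\to0$, independent of $n$, such that
$$\sum_{k\ge k_0}2^{k/2}\|g-\pi_kg\|_2\le\beta_{k_0}\qquad\text{for all }g=u\wedge L,\ u\in K,\ L\le M.$$

**Chaining.** For $|g|\le M$, Bernstein's inequality gives
$$\Pr\big(|\mathbb G_ng|>C\sqrt x\|g\|_2+CxM/\sqrt n\big)\le2e^{-x}.$$
Choose $k_n$ with $\log n\le2^{k_n}<2\log n$. By a union bound, with probability at least $1-Ce^{-2^{k_0}}$,
$$|\mathbb G_n(g-g')|\le C2^{k/2}\|g-g'\|_2+C2^kM/\sqrt n\tag{4}$$
for all $k_0\le k\le k_n$ and all $g,g'\in T_k'\cup T_{k-1}'\cup\{0\}$.

For the last link, apply Bernstein's inequality given $\xi_i$, with $x=2\log n$. With probability tending to one,
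$$\max_i|\mathbb G_n^i(\psi_i-\pi_{k_n}\psi_i)|\le C\beta_{k_n}+C/\log n.$$
Using (3) and summing (4) along the chain, we obtain on the event (4)
$$\max_i|\mathbb G_n^i\psi_i-\mathbb G_n\pi_{k_0}\psi_i|\le C\beta_{k_0}+o_P(1).$$
Together with (4) for $g'=0$, this proves the first claim of (a).

Likewise, $|\mathbb G_nu-\mathbb G_n\pi_{k_0}(u\wedge M)|\le C\beta_{k_0}+o_P(1)$ for $u\in K_0$. One more use of (4) bounds all the differences in (b) by $C\beta_{k_0}+C2^{k_0/2}\delta+o_P(1)$. Choose $k_0$ large and then $\delta$ small.

Finally let $C_1>\sup_K\|u\|_2^2$. Given $\xi_i$, the mean of $\exp(M^{-2}\sum_{j\ne i}\psi_i(\xi_j)^2)$ is at most $\exp(2C_1n/M^2)$. So the sum of squares exceeds $3C_1n$ with probability at most $\exp(-C_1\log^4n)$. A union bound completes (a). ∎

## 3. Reduction and linearization

Write $d_i=d(\xi_i)$, $\lambda_i=\check d(\xi_i)$ and
$$H_i(t)=\Pr(D_i\le Nt\mid\mathcal G),\qquad B_t(x)=\Pr(D_1\le Nt\mid\xi_1=x).$$
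Given $\xi_i$ alone, $D_i$ is $\mathrm{Bin}(n-1,\rho\lambda_i)$. For $\varphi:\mathcal X\to[0,1]$ let
$$Q_n^\varphi(t)=\frac1n\sum_i\varphi(\xi_i)\big(H_i(t)-B_t(\xi_i)\big).$$
In this section $I$ may also be $[t_0,\infty)$, and $w$ need only be integrable.

**Lemma 8.** *If $F$ is continuous near $I$, then, uniformly on $I$, $\mathbb G_n(B_t-1\{d\le t\})=o_P(1)$ and*
$$X_n(t)=\mathbb G_n1\{d\le t\}+\sqrt nQ_n^1(t)+o_P(1).$$

*Proof.* We have the identity
$$X_n(t)=n^{-1/2}\sum_i\big(1\{D_i\le Nt\}-H_i(t)\big)+\mathbb G_nB_t+\sqrt nQ_n^1(t).$$
For every $\varepsilon>0$,
$$|H_i(t)-1\{d_i\le t\}|\le1\{|d_i-t|\le\varepsilon\}+\Pr(|D_i/N-d_i|>\varepsilon\mid\mathcal G).$$
Since $N\to\infty$ and $\check d\to d$ a.e., $D_1/N\to d_1$ in probability. The Glivenko–Cantelli theorem and the continuity of $F$ now give
$$\sup_In^{-1}\sum_iH_i(1-H_i)=o_P(1),\qquad\sup_IP|B_t-1\{d\le t\}|\to0.$$
Apply Lemma 5 to $1\{D_i\le Nt\}$ given $\mathcal G$, and then to $B_t(\xi_i)-1\{d_i\le t\}$. ∎

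Next define
$$\hat d_i=\frac1N\sum_{j\ne i}p_{ij},\qquad\sigma_i=\frac1N\Big(\sum_{j\ne i}p_{ij}^2\Big)^{1/2},\qquad h_i=\sqrt{\lambda_i/N},$$
$$\kappa_t(\lambda)=N\Pr\big(\mathrm{Poisson}(N\lambda)=\lfloor Nt\rfloor\big),\qquad\Psi_t(\lambda)=\sqrt{N/\lambda}\;e^{-\sqrt N|\sqrt t-\sqrt\lambda|}.$$
Let $0<r\le\sqrt n$ and $N\lambda_i\ge1$. Suppose numbers $Z_i,S_i,\eta_i$ satisfy
$$|\hat d_i-\lambda_i-Z_i/r|\le\eta_i,\qquad\sigma_i\le S_i/r+\eta_i,\qquad\max(|Z_i|,2\lambda_i)\le S_i\le rh_i/8.\tag{5}$$
Apply Lemma 6 twice, with $\theta=N\lambda_i$ and $s=NS_i/r$. For the law of $D_i$ given $\mathcal G$, take $\Delta=NZ_i/r$ and $\eta=N\eta_i$. For its law given $\xi_i$, take $\Delta=\eta=0$. Since $|t-\lambda_i|/h_i\ge\sqrt N|\sqrt t-\sqrt{\lambda_i}|$, we obtain $\kappa_t(\lambda_i)\le C\Psi_t(\lambda_i)$ and, for all $t\ge0$,
$$\big|r\big(H_i(t)-B_t(\xi_i)\big)+\kappa_t(\lambda_i)Z_i\big|\le\frac{CS_i^2}{rh_i}\Psi_t(\lambda_i)+\frac{Cr\eta_i}{h_i}.\tag{6}$$

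**Lemma 9.** *Let $\rho\to0$, and suppose $\check d\in[a/2,b]$ on $\{\varphi>0\}$ for large $n$. Let $g_n\to g$ uniformly, with $g$ continuous and all these functions zero off $[a/2,b]$. Assume*
$$\sup_s\Big|P[\varphi;\check d\le s]-\int_0^sg_n\Big|=o(N^{-1/2}).$$
*Then, uniformly in $t\ge0$ and for each fixed $c>0$,*
$$P\big[\varphi e^{-c\sqrt N|\sqrt t-\sqrt{\check d}|}\big]=O(N^{-1/2}),\quad P_n[\varphi\Psi_t(\check d)]=O_P(1),\quad P_n[\varphi\kappa_t(\check d)]=g(t)+o_P(1).$$

*Proof.* The measure $P[\varphi;\check d\in\cdot\,]$ gives mass $O(N^{-1/2})$ to every interval of length $N^{-1/2}$. Summing over such intervals proves the first claim.

For $\lambda\in[a/2,b]$, both $\kappa_t(\lambda)$ and $\Psi_t(\lambda)$ are $O(\sqrt N)$ and unimodal in $t$. By Lemma 5, replacing $P_n$ by $P$ costs $O_P(\sqrt{N/n})=o_P(1)$. This proves the second claim.

As a function of $\lambda$, $\kappa_t$ is a gamma density, with mean $t+O(1/N)$ and variance at most $(t+1)/N$. It is unimodal, so its total variation on $[a/2,b]$ is $O(\sqrt N)$. Integration by parts gives $P[\varphi\kappa_t(\check d)]=\int\kappa_tg+o(1)$. This tends to $g(t)$ uniformly by Chebyshev's inequality, since $g$ is continuous with compact support. ∎

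The next lemma is what allows $N$ to diverge arbitrarily slowly.

**Lemma 10.** *Let $n^c\le r\le\sqrt n$ for some $c>0$. Suppose that, for some $s\in(1,2]$, $E\sigma_1^s\le Cr^{-s}$ whenever $N\le\log^2n$. Then for every $\varepsilon>0$,*
$$r\,E\Big[\sup_{t\in I}|H_1(t)-B_t(\xi_1)|;\ \operatorname{dist}(\lambda_1,I)\ge\varepsilon\Big]\to0.$$
*The hypothesis holds with $r=\sqrt n$ and $s=2$ if $w\in L^2$.*

*Proof.* By monotonicity in $t$ and the binomial Chernoff bound, the expectation is at most $Ce^{-c'N}$. This suffices when $N>\log^2n$.

Otherwise use Le Cam's inequality: a Bernoulli sum is within total variation distance $\sum p_j^2$ of the Poisson law with the same mean. As a function of its mean, the Poisson distribution function at $\lfloor Nt\rfloor$ has second derivative bounded by one. On the event in question, its first derivative at $N\lambda_1$ is $O(e^{-c'N})$, uniformly in $t\in I$. Hence
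$$|H_1(t)-B_t(\xi_1)|\le\min(1,A)+CNe^{-c'N}|\hat d_1-\lambda_1|,$$
where $A=N^2\{\sigma_1^2+\lambda_1^2/(n-1)+(\hat d_1-\lambda_1)^2\}$.

Symmetrization given $\xi_1$ yields $E|\hat d_1-\lambda_1|^s\le2^sE\sigma_1^s$. The Cauchy–Schwarz inequality yields $\lambda_1/\sqrt{n-1}\le E[\sigma_1\mid\xi_1]$. Since $\min(1,A)\le A^{s/2}$, the quantity in the lemma is at most $Cr(N/r)^s+CNe^{-c'N}\to0$. ∎

## 4. Proof of Theorem 1

For (a), (b) and (d) we may pass to subsequences and assume $\rho\to\rho_*\in[0,1]$.

Fix a continuous $\chi:\mathbb R\to[0,1]$ supported in $(a,b)$, and put $\varphi=\chi\circ d$. For $\delta>0$, choose a finite continuous partition of unity $(\phi_l)$ on $K$, with $\phi_l$ supported within distance $\delta$ of a point $u_l\in K$. Set
$$\varphi_l(x)=\varphi(x)\phi_l(w_x),\qquad g_l(t)=\chi(t)\int\phi_l\,d\nu_t,\qquad z_l=\mathbb G_nu_l.$$
By (A), $P[\varphi_l;d\in\cdot\,]$ has the continuous density $g_l$.

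**Proposition 11.** *Assume (A) and (C1). For each $t\ge0$,*
$$\sqrt nQ_n^\varphi(t)+\sum_lg_l(t)z_l\to0\quad\text{in probability, as }n\to\infty\text{ and then }\delta\to0.\tag{7}$$
*If (M) holds and $K$ is pregaussian, then (7) holds for the supremum of the absolute value over $t\ge0$.*

*Proof.* Only indices with $d_i\in J$ occur. Compactness gives $\sup_{u\in K}\|u-u\wedge L\|_2\to0$ as $L\to\infty$. Also $d-\check d\le\rho\|w_x\|_2^2\le C\rho$ on $\{d\in J\}$. Thus when $\rho_*=0$, (C1) shows that Lemma 9 applies to $\varphi$ and to each $\varphi_l$.

**Step 1: $\rho_*=0$, the uniform statement.** Put $\psi_i=\check w(\xi_i,\cdot)\wedge M$, $Z_i=\mathbb G_n^i\psi_i$ and
$$\eta_i=\frac1{n-1}\sum_{j\ne i}\big(\check w(\xi_i,\xi_j)-M\big)_++P\big(\check w(\xi_i,\cdot)-M\big)_+.\tag{8}$$
We have $\sqrt nh_i\asymp\rho^{-1/2}\to\infty$. So by Lemma 7(a), with probability tending to one, (5) holds for all $i$, with $r=\sqrt n$ and a common $S_i=S=O_P(1)$.

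All $\eta_i$ vanish unless $\rho<1/M$, and in that case $N\le n/M$. Hence (M) gives
$$E\Big[\varphi(\xi_1)\frac{\sqrt n\,\eta_1}{h_1}\Big]\le CnM^{1/2-p}=Cn^{5/4-p/2}(\log n)^{2p-1}\to0.\tag{9}$$
This is the only use of $p>5/2$. Averaging (6) over $i$ and using Lemma 9, we get, uniformly in $t$,
$$\sqrt nQ_n^\varphi(t)=-\frac1n\sum_l\sum_i\varphi_l(\xi_i)\kappa_t(\lambda_i)Z_i+o_P(1).\tag{10}$$
For large $n$, $\varphi_l(\xi_i)>0$ implies $\|\psi_i-u_l\|_2\le2\delta$. Since $\sup_tP_n[\varphi\kappa_t(\check d)]=O_P(1)$, Lemma 7(b) lets us replace $Z_i$ by $z_l$ in the iterated limit. Finally, $P_n[\varphi_l\kappa_t(\check d)]=g_l(t)+o_P(1)$ uniformly, which proves (7).

**Step 2: $\rho_*=0$, fixed $t$.** Take $Z_i=\mathbb G_n^i\check w(\xi_i,\cdot)$, $\eta_i=0$ and $S_i=|Z_i|+\sqrt n\sigma_i+2b$. Then $E[S_i^2\mid\xi_i]\le C$. So the event $\Omega_i$ that (5) fails has conditional probability at most $C\rho$.

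Given $\xi_i$, the right side of (6) has mean at most $C\sqrt\rho\,\Psi_t(\lambda_i)$. So does $\kappa_t(\lambda_i)|Z_i|1_{\Omega_i}$. Comparing both $H_i(t)$ and $B_t(\xi_i)$ with $1\{\lambda_i\le t\}$, the binomial Chernoff bound gives
$$E\big[|H_i(t)-B_t(\xi_i)|1_{\Omega_i}\mid\xi_i\big]\le C\min\big(\rho,e^{-|t-\lambda_i|/h_i}\big)\le C\rho^{3/4}e^{-\sqrt N|\sqrt t-\sqrt{\lambda_i}|/4}.$$
By Lemma 9, (10) therefore holds at $t$, with $L^1$ error $O(\rho^{1/4})$.

For large $n$ and $\varphi_l(\xi_i)>0$ we have
$$E[(Z_i-\mathbb G_n^iu_l)^2\mid\xi_i]\le C\delta^2,\qquad\max_{i,l}|\mathbb G_n^iu_l-z_l|=o_P(1),\tag{11}$$
where the second estimate follows from (3) and $u_l\in L^2$. So replacing $Z_i$ by $z_l$ in (10) costs $o_P(1)$ plus a term of mean $O(\delta)$. Conclude as in Step 1.

**Step 3: $\rho_*>0$.** Now $w$ is bounded and $\check w=w$. Put $y_i=\sqrt n(t-d_i)$ and $\mu_{l,t}=n^{-1/2}\sum_i\varphi_l(\xi_i)\delta_{y_i}$. The class $\{\varphi_l1\{d\le s\}:s\in\mathbb R\}$ is Donsker, and $g_l$ is uniformly continuous. Hence, for each $R\ge1$,
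$$\mu_{l,t}(U)=g_l(t)|U|+o_P(1),\tag{12}$$
uniformly in $t\in\mathbb R$ and intervals $U\subset[-R,R]$. In particular, with probability tending to one, $\sum_l\mu_{l,t}$ gives mass at most $C$ to every unit interval, for every $t$.

Let $\zeta_i=\sqrt n(D_i/N-d_i)$, so that $H_i(t)=\Pr(\zeta_i\le y_i\mid\mathcal G)$. Given $\mathcal G$, $\zeta_i$ equals $Z_i=\mathbb G_n^iw_{\xi_i}$ plus a sum of independent centred terms of size $O(n^{-1/2})$. Its variance is bounded. By Hoeffding's inequality, the variance equals $\Gamma(w_{\xi_i})+o_P(1)$ uniformly in $i$, where $\Gamma(u)=Pu/\rho_*-Pu^2$ is continuous on $K$. By Lindeberg's theorem, such sums are uniformly within Lévy distance $o(1)$ of the normal law with the same mean and variance, which may be degenerate.

Let $\Phi_l$ be the distribution function of $\mathcal N(z_l,\Gamma(u_l))$. Fix $\varepsilon\in(0,1)$. Call a pair $(i,l)$ with $\varphi_l(\xi_i)>0$ *bad* if $|Z_i-z_l|>\varepsilon/2$, and *good* otherwise. For small $\delta$, with probability tending to one, all good pairs satisfy
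$$\Phi_l(y_i-\varepsilon)-\varepsilon\le H_i(t)\le\Phi_l(y_i+\varepsilon)+\varepsilon\qquad\text{for all }t.$$

Use this and (12) for $|y_i|\le R$, and Chebyshev's inequality for $|y_i|>R$. Since $\int(\Phi_l(y)-1\{y\ge0\})\,dy=-z_l$, we get, uniformly in $t$,
$$\begin{aligned}&\Big|n^{-1/2}\sum_i\varphi(\xi_i)\big(H_i(t)-1\{d_i\le t\}\big)+\sum_lg_l(t)z_l\Big|\\&\quad\le CR\varepsilon+\frac CR\sum_lg_l(t)(1+z_l^2)+\frac C{\sqrt n}\sum_{|y_i|>R}\varphi(\xi_i)\frac{1+Z_i^2}{y_i^2}+\frac C{\sqrt n}\sum_{\substack{(i,l)\text{ bad}\\|y_i|\le R}}\varphi_l(\xi_i)+o_P(1).\end{aligned}$$

For fixed $t$, the second and third terms have mean $O(1/R)$. By (11), the fourth is, with probability tending to one, at most a variable of mean $O(R\delta^2/\varepsilon^2)$.

Suppose now that $K$ is pregaussian. Then $\max_i|Z_i|=O_P(1)$ by Lemma 7(a), and $\max_l|z_l|\Rightarrow\max_l|W(u_l)|\le\sup_K|W|$. So the second and third terms are $O_P(1/R)$ uniformly in $t$, with asymptotic bounds independent of $\delta$. By Lemma 7(b), the probability that a bad pair exists vanishes as $n\to\infty$ and then $\delta\to0$.

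In either case let $n\to\infty$, $\delta\to0$, $\varepsilon\to0$ and $R\to\infty$, in that order. The left side, which does not involve $\varepsilon$ or $R$, tends to zero in the required sense.

Finally, repeat the argument with the law of $\zeta_i$ given $\xi_i$ alone. Then $Z_i$ and $z_l$ are replaced by $0$, $\Gamma(u)$ is replaced by $Pu/\rho_*-(Pu)^2$, and there are no bad pairs. This gives
$$\sup_t\big|\sqrt nP_n[\varphi(B_t-1\{d\le t\})]\big|=o_P(1).\tag{13}$$
Subtracting proves (7). ∎

**Completion of the proof.** Choose $\varepsilon>0$ and $\chi$ so that $\chi=1$ within distance $2\varepsilon$ of $I$. If $\varphi(x)<1$, then either $\operatorname{dist}(\check d(x),I)\ge\varepsilon$ or $x$ belongs to the set in (C2). By Lemma 10 and (C2), $\sup_I\sqrt n|Q_n^{1-\varphi}|=o_P(1)$. So Lemma 8 and Proposition 11 approximate $X_n(t)$ on $I$ by
$$\mathbb G_n\Big(1\{d\le t\}-\sum_lg_l(t)u_l\Big).\tag{14}$$

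*(a)* Take $I\ni t$ and use $\|\sum_lg_l(t)u_l-\bar w_t\|_2\le\delta f(t)$.

*(b)* The approximation is now uniform. For fixed $\delta$, Donsker's theorem shows that (14) converges in $\ell^\infty(I)$ to $W(1\{d\le t\})-\sum_lg_l(t)W(u_l)$. As $\delta\to0$, this tends uniformly to $W(1\{d\le t\})-\int W(u)\nu_t(du)$, because $W$ is uniformly continuous on $K$. The last process is a version of $X$, and it is continuous by (A). Testing against bounded Lipschitz functions gives $X_n\Rightarrow X$.

*(c)* Suppose there is a tight limit. By (a), it is a version of $X$. A tight Gaussian element of $\ell^\infty(I)$ has paths that are continuous in its own $L^2$ semimetric [10, Example 1.5.10]. Since $X$ is $L^2$-continuous in $t$, these paths are continuous.

Conversely, suppose $X$ has a continuous version. Then so does $W(v_t)=(W(1\{d\le t\})-X(t))/f(t)$. The map $t\mapsto v_t$ is continuous, with continuous inverse $u\mapsto Pu$. Thus $\{v_t:t\in J'\}$ is pregaussian for every compact interval $J'\subset(a,b)$. Apply (b) with $J'$ in place of $J$.

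*(d)* Write $\sqrt n(E\hat F_n-F)(t)=\sqrt nP_n(B_t-1\{d\le t\})-\mathbb G_n(B_t-1\{d\le t\})$. The second term is uniformly $o_P(1)$ by Lemma 8. So is the first, by (13) and the Chernoff bound on $\{\varphi<1\}$. The left side is deterministic. ∎

## 5. Proof of Theorem 2

The hypotheses give $\rho\to0$, and they give (C1) and (M) on every $[a,b]$. Fix $a'\in(a,t_0)$ and a large $R\ge1$. Take $\chi$ supported in $(a,R+1)$ and equal to one on $[a',R]$, and put $\varphi=\chi\circ d$. As above, Proposition 11 gives
$$\mathbb G_n1\{d\le t\}+\sqrt nQ_n^\varphi(t)\Rightarrow W(1\{d\le t\})-\chi(t)W(\bar w_t)\quad\text{in }\ell^\infty[t_0,\infty).$$
Since $|W(\bar w_t)|\le t^qf(t)\sup_{K_q}|W|$, this limit tends uniformly to $X$ as $R\to\infty$.

By Lemma 8, it remains to control $\sqrt nQ_n^{1-\varphi}$. Vertices with $d_i<a'$ are negligible by Lemma 10. Those with $d_i>b_n$ number $o_P(\sqrt n)$.

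Now let $R<d_i\le b_n$. For large $n$ we have $\lambda_i\ge d_i/2$ and $|\sqrt{d_i}-\sqrt{\lambda_i}|\le N^{-1/2}$, so $\Psi_t(\lambda_i)\le C\Psi_t(d_i)$. Apply Lemma 7(a) to $\psi_i=(\check w(\xi_i,\cdot)/d_i^q)\wedge M$. Put $Z_i=d_i^q\,\mathbb G_n^i\psi_i$, and define $\eta_i$ by (8) with $Md_i^q$ in place of $M$.

Then (5) holds for all these $i$ with probability tending to one, with $r=\sqrt n$ and $S_i=Sd_i^q$. Here $S=O_P(1)$ does not depend on $R$, and the last inequality in (5) holds because
$$S_i/(\sqrt nh_i)\le CS(\rho b_n^{2q-1})^{1/2}=o_P(1).$$
The $\eta_i$ are negligible as in (9), since $q(p-1)+1/2>2$. By (6), these vertices contribute at most
$$CS\sup_tP_n[d^q\Psi_t(d);\,R<d\le b_n]+o_P(1).$$
The integrand is unimodal in $t$ and at most $\sqrt Nb_n^{q-1/2}$. By Lemma 5, replacing $P_n$ by $P$ costs $O_P((\rho b_n^{2q-1})^{1/2})=o_P(1)$. Since $\int_0^\infty\Psi_t\le4$, what remains is at most $CS\sup_{s\ge R}s^qf(s)$. Let $R\to\infty$. ∎

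## 6. Proof of Theorem 3

Write $r=r_n$. In both cases $r=o(\sqrt n)$, $r/\sqrt N\to\infty$, and $r\ge n^{1-1/\alpha}$ for large $n$. The tail assumption gives
$$E[\xi^2;\xi\le u]\le Cu^{2-\alpha},\qquad E[\xi^s;\xi>u]\le C_su^{s-\alpha}\quad(0\le s<\alpha).$$
Put $\mathcal Z_n(x)=r(P_n-P)\check w(x,\cdot)$. We first show that
$$\mathcal Z_n\Rightarrow\mathcal Z\text{ in }C(J),\qquad\max_{i:\,\xi_i\in J}r\sigma_i=O_P(1).\tag{15}$$

**The case $\tau=\infty$.** Here $\mathcal Z_n(x)$ is the centred sum of the terms $(n\rho^\alpha)^{-1/2}(\rho x\xi_j\wedge1)$. These terms tend to zero uniformly. The measures $\rho^{-\alpha}P(\rho\xi\in\cdot\,)$ converge vaguely to $\Lambda$, so the moment bounds above give convergence of the covariances. Lindeberg's theorem gives finite-dimensional convergence. Tightness follows from Kolmogorov's criterion, since
$$E|\mathcal Z_n(x)-\mathcal Z_n(x')|^2\le|x-x'|^2\rho^{2-\alpha}E[\xi^2;\rho a\xi\le1]\le C|x-x'|^2.$$
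For $\xi_i\in J$ we have $(r\sigma_i)^2\le C(n\rho^\alpha)^{-1}\sum_j(\rho b\xi_j\wedge1)^2$, which has bounded mean. Lemma 10 applies because $N>\log^2n$ for large $n$.

**The case $\tau<\infty$.** Put $U_j=n^{-1/\alpha}\xi_j$. Then $\mathcal Z_n(x)$ is the centred sum of the terms $xU_j\wedge(\rho n^{1/\alpha})^{-1}$. Split the sum into three parts.

- The part with $U_j\le\varepsilon$ has variance $O(\varepsilon^{2-\alpha})$ and increment variance $O(\varepsilon^{2-\alpha}|x-x'|^2)$. By dyadic chaining, its supremum has mean $O(\varepsilon^{1-\alpha/2})$.
- The part with $U_j>1/\varepsilon$ has supremum of mean $O(\varepsilon^{\alpha-1})$.
- The middle part converges in $C(J)$ to the corresponding part of $\mathcal Z$, because $\sum_j\delta_{U_j}\Rightarrow\Pi$ and the intensities converge.

The first two bounds also hold for $\mathcal Z$. Letting $\varepsilon\to0$ gives $\mathcal Z_n\Rightarrow\mathcal Z$.

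Moreover, $r\sigma_i\le2\xi_i(\sum_{j\ne i}U_j^2)^{1/2}$, and for $1<s<\alpha$,
$$E\Big(\sum_jU_j^2\Big)^{s/2}\le\big(nE[U_1^2;U_1\le1]\big)^{s/2}+nE[U_1^s;U_1>1]\le C.$$
This proves (15) and the hypothesis of Lemma 10.

**Transfer to the degrees.** The function $\check d(x)=E[x\xi\wedge\rho^{-1}]$ is nondecreasing and concave. On $[0,b]$ its right derivative lies between $E[\xi;\rho b\xi<1]$ and $1$, so it tends to $1$ uniformly. Hence Lemma 9 applies to every continuous $\varphi:\mathcal X\to[0,1]$ supported in $(a,b)$, with $g_n=(\varphi f/\check d')\circ\check d^{-1}$ and $g=\varphi f$.

Take such a $\varphi$ equal to one near $I$. For large $n$, $\check d$ stays a fixed distance from $I$ on $\{\varphi<1\}$. Since $r=o(\sqrt n)$, Lemmas 8 and 10 give $r(\hat F_n-E\hat F_n)=rQ_n^\varphi+o_P(1)$ uniformly on $I$.

For $\xi_i\in J$ take $\eta_i=0$ and
$$Z_i=r(\hat d_i-\lambda_i)=\tfrac n{n-1}\mathcal Z_n(\xi_i)+O(r/n).$$
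By (15) and $rh_i\to\infty$, (5) holds with probability tending to one, with a common $S_i=O_P(1)$. Then (6) and Lemma 9 give, uniformly in $t$,
$$rQ_n^\varphi(t)=-P_n[\varphi\,\kappa_t(\check d)\,\mathcal Z_n]+o_P(1).$$
Split $\varphi$ into finitely many continuous pieces with small supports. Since $\mathcal Z_n$ is tight in $C(J)$, it is nearly constant on each support. Lemma 9, applied to each piece, shows that the right side equals $-f(t)\mathcal Z_n(t)+o_P(1)$ uniformly on $I$. Now use (15). ∎

## 7. Proof of Proposition 4

In both examples, $\mathcal X$ contains $\mathbb T=[1,2)$, which carries uniform mass $1/2$, and $w(x,x')=xx'$ on $\mathbb T^2$. The kernel is symmetric and zero where unspecified. Leftover mass is placed on an isolated type $o$. Take $J=[0.8,1.4]$ and $I=[0.9,1.3]$.

**(a)** Give $\mathbb T$ the circular distance. For $k\ge2$, add a copy $\{k\}\times\mathbb T$ with uniform mass $16^{-k}$, and put
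$$w(x,(k,y))=4^k\,1\{\operatorname{dist}(x,y)\le2^{-k}\},\qquad x\in\mathbb T.$$
Then $d(x)=3x/4+1/28$ on $\mathbb T$, and $d(k,y)=2^k\notin J$. For $x,x'\in\mathbb T$,
$$\|w_x\|_p^p\le C+2\sum_k2^{(2p-5)k},\qquad\|w_x-w_{x'}\|_2^2\le C\sum_k\min(|x-x'|,2^{-k}).$$
So $w\in L^p$ for all $p<5/2$, and the rows are $L^2$-Hölder of every order below $1/2$. Thus (A) holds with a pregaussian $K$. Condition (C) holds by (ii) with $p=2$.

Suppose $X_n\Rightarrow X$. Since $X$ is continuous, $X_n$ is asymptotically equicontinuous. Take $n=16^k$. For any event $\mathcal A$ determined by $X_n$ and any $V\subset\mathcal X$, exchangeability and the Cauchy–Schwarz inequality give
$$\Pr(\mathcal A\mid\xi_n\in V)=\frac{E[1_{\mathcal A}P_n(V)]}{P(V)}\le\Pr(\mathcal A)^{1/2}\Big(1+\frac1{nP(V)}\Big)^{1/2}.$$
So $X_n$ remains asymptotically equicontinuous given $\xi_n=o$, and also given $\xi_n=(k,y)\in\{k\}\times[1.4,1.6]$.

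Couple these two conditional laws by using the same graph on the first $n-1$ vertices, with degrees $D_i'$. In the first graph, vertex $n$ is isolated. In the second, it is joined to exactly
$$U=\{i<n:\xi_i\in\mathbb T,\ |\xi_i-y|\le2^{-k}\}.$$
Up to $O(n^{-1/2})$, the two processes differ by
$$\Delta(t)=4^{-k}\,\#\{i\in U:D_i'=\lfloor Nt\rfloor\}.$$
Hence $\Delta$ is asymptotically equicontinuous.

Now $N\sim4^k$ and $|U|=(1+o_P(1))8^k$. Put $t_y=3y/4+1/28\in[1.08,1.24]$. Binomial moments give $E\sum_{i\in U}(D_i'-Nt_y)^2\le C8^k4^k$. So for large $k$, with probability at least $1/2$, at least $8^k/2$ members of $U$ have $|D_i'-Nt_y|\le C'2^k$. On that event, the pigeonhole principle gives $\sup_I\Delta\ge c>0$.

On the other hand, on every interval of fixed length $\delta$ we have $\min\Delta\le4^{-k}|U|/(N\delta-1)=o_P(1)$. This contradicts equicontinuity.

**(b)** Let $n_k$ grow rapidly, with $n_1$ large. Add types $\mathsf a_k$ and $\mathsf b_k$ of masses $n_k^{-1/2}$ and $n_k^{-\gamma}$, and put $w(\mathsf a_k,\mathsf b_k)=2n_k^\gamma$. Then $w\in L^p$, because $\sum_kn_k^{\gamma(p-1)-1/2}<\infty$. Also $d(\mathsf a_k)=2$ and $d(\mathsf b_k)<1/2$. Only types in $\mathbb T$ have $d\in J$, so (A), (C1) and (M) hold, with a pregaussian $K$.

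Take $n=n_k$. There are $(1+o_P(1))\sqrt n$ vertices of type $\mathsf a_k$. Each is joined to exactly the vertices of type $\mathsf b_k$, so they all have the same degree, which is $(1+o_P(1))N$. Hence $\sqrt n\hat F_n$ has a jump of size at least $1-o_P(1)$ near $t=1$.

Every other type outside $\mathbb T$ has $\check d=2$ or $\check d\le1/2$. Also $\int_0^1\Pr(\mathrm{Bin}(n-1,s)=m)\,ds=1/n$. Therefore, uniformly for $m/N\in I$,
$$\Pr(D_1=m)\le C/N+C(nN)^{-1/2}+e^{-cN}=o(n^{-1/2}).$$
So the jump persists in $X_n$, which therefore cannot converge to the continuous process $X$. ∎

## References

1. P. J. Bickel, A. Chen, E. Levina. The method of moments and degree distributions for network models. *Ann. Statist.* 39 (2011).
2. V. Daniel, S. Mukherjee. Distributional limits of empirical codegree processes in sampled networks. arXiv:2611.12853.
3. J.-F. Delmas, J.-S. Dhersin, M. Sciauveau. Asymptotic for the cumulative distribution function of the degrees and homomorphism densities for random graphs sampled from a graphon. *Random Structures Algorithms* 58 (2021); arXiv:1807.09989.
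4. H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* 20 (1992).
5. D. Gavinsky, S. Lovett, M. Saks, S. Srinivasan. A tail bound for read-$k$ families of functions. *Random Structures Algorithms* 47 (2015).
6. R. Lunde, S. N. Lahiri. Uniform central limit theorems for degree distributions of sparse graphon models. arXiv:2611.06892.
7. C. Pelekis, J. Ramon, Y. Wang. Hölder-type inequalities and their applications to concentration and correlation bounds. arXiv:1511.07204.
8. D. Radulović, M. Wegkamp. Uniform central limit theorems for pregaussian classes of functions. *High Dimensional Probability V*, IMS Collections 5 (2009), 84–102.
9. M. Talagrand. *Upper and Lower Bounds for Stochastic Processes.* Springer, 2014.
10. A. W. van der Vaart, J. A. Wellner. *Weak Convergence and Empirical Processes.* Springer, 1996.
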